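# On the growth rate of the critical predictable time of computed chaotic solutions of the Lorenz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Taylor series method of order $M$ applied to the Lorenz equation, Liao observed that the critical predictable time $T_c$ is about $3M$. Later long simulations have relied on fitted laws of this kind. In this paper the law is proved and its coefficient is identified:
$$T_c/M\to\lambda^{-1}\ln(\rho_c/\tau),$$
in measure with respect to the initial point and the time-step $\tau<\rho_c$. Here $\lambda$ is the leading Lyapunov exponent, and $\rho_c$ is the smallest radius of convergence of the Taylor series on the attractor and along the transient. The coefficient is thus fixed by the worst complex-time singularity, not by an average. The main step is to show that the local truncation errors do not cancel one another. The same limit holds whether a run is compared with the exact solution or with a run of any higher order, even $M+1$, so the usual verification by a second run is asymptotically exact. For $\tau>\rho_c$, the time $T_c$ stays bounded however large the order is.

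## 1 Introduction

A computed chaotic trajectory predicts the state of a system only while it stays near the exact one. The standard example is the Lorenz equation [1]
$$
\dot x=\sigma(y-x),\qquad \dot y=Rx-y-xz,\qquad \dot z=xy+bz, \tag{1}
$$
with $\sigma=10$, $R=28$, $b=-8/3$. Every time-step commits a truncation error and a round-off error, and the flow amplifies both exponentially.

Teixeira *et al* [2] measured the time at which two numerical solutions of (1) decouple, and argued that it should be proportional to the order of the scheme. Liao [3] called it the critical predictable time $T_c$. Using the Taylor method of order $M$ with time-step $\tau=0.01$, with $K$ decimal places and an initial error $\Delta x_0$, he fitted
$$
T_c\approx 3M,\qquad T_c\approx 2.51K-4.26,\qquad T_c\approx-2.5\log_{10}\Delta x_0, \tag{2}
$$
and computed a solution up to $t=1200$. The approach is now known as clean numerical simulation. It was carried to $t=2500$ by Wang *et al* [4], to $t=10000$ by Liao and Wang [5], and to $t=11000$ by Hristov *et al* [6], whose fitted slopes are $2.98$ per order (for $\tau=0.01$) and $2.55$ per digit. These solutions are accepted because they agree with a second run of somewhat higher order.

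The last two laws in (2) have a familiar explanation. Wang and Li [7] argued that their slope is $\ln 10/\lambda$. Kehlet and Logg [8] bounded the global error from above by means of the adjoint equation, and estimated from it how long (1) is computable. For the first law, it is well known that the error of a *single* Taylor step is governed by the radius of convergence. Jorba and Zou [9] base their step control on this fact.

To our knowledge, however, the first law has not been proved, and its coefficient has been obtained only by fitting. Where does the number 3 come from? Could the oscillating local errors cancel, so that a run lasts longer than upper error bounds suggest? And could two runs of similar order agree long after both have left the exact solution? The last doubt was raised in [3, §2].

These questions are answered here for equation (1) itself. The law is stated in §2. In §3 the Taylor coefficients are described through the complex-time singularities. In §4, which contains the main new argument, cancellation of the local errors is excluded. In §5 the error is followed up to decoupling. Consequences and limitations are discussed in §6.

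## 2 A law for the critical predictable time

Write (1) as $\dot u=f(u)$, with flow $\varphi_t$. Let $\rho(p)$ be the radius of convergence of $\varphi_t(p)=\sum_k c_k(p)t^k$. A *run* of order $M$ with $K$ digits from the initial point $a$ is a sequence
$$
U_0=a+\eta_0,\qquad U_{j+1}=\sum_{k=0}^{M}c_k(U_j)\tau^k+\eta_{j+1},\qquad |\eta_j|\le10^{-K}. \tag{3}
$$
Here $\eta_0$ is the inaccuracy of the initial condition, and $\eta_{j+1}$ is the total round-off error of one step. These errors may be arbitrary measurable functions of $(a,\tau)$. For order $\infty$ the sum is replaced by $\varphi_\tau(U_j)$, so the exact solution is also a run. Given a tolerance $\delta$, the critical predictable time of two runs $U,\tilde U$ is
$$
T_c=\tau\min\{j:\ |U_j-\tilde U_j|>\delta\}.
$$

We use the following known properties of the Lorenz attractor $\Lambda$, which rest on Tucker's theorem [12]. Let $\mathcal B$ be its basin of attraction, and let $D=\sigma+1-b=-\operatorname{div}f$.

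**(L1)** [12, 13] The set $\Lambda$ has arbitrarily small forward invariant neighbourhoods. It is the support of an ergodic measure $\mu$ with Lyapunov exponents $\lambda>0$, $0$ and $-\lambda-D$. Lebesgue-almost every $a\in\mathcal B$ is *typical*: along its orbit, the time average of every continuous function converges to its $\mu$-average.

**(L2)** [14] Near $\Lambda$ there is a continuous, invariant, uniformly contracted line field $E^s$. It carries the exponent $-\lambda-D$.

**(L3)** [14], [15, §2] There are a cross-section $\Sigma$, meeting $\Lambda$ in its interior only, and a $C^{1+\alpha}$ submersion $\xi$ of $\Sigma$ onto an interval, with $0<\alpha\le1$. The level curves of $\xi$ are tangent to the planes spanned by $f$ and $E^s$. The return map $P$ is defined where $\xi\ne0$, and $\xi\circ P=g\circ\xi$ with $g$ of class $C^1$ on each side of $0$. If $\Theta$ is the return time, then for some $c,C>0$,
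$$
|(g^n)'|\ge C^{-1}e^{cn},\qquad |g'(\xi)|\ge C^{-1}|\xi|^{-c},\qquad |\xi(p)|\le Ce^{-c\,\Theta(p)}. \tag{4}
$$
The images under $P$ of the two halves of $\Sigma$ have disjoint closures.

Define the *critical radius*
$$
\rho_c(a,\tau)=\min\Big\{\rho_\Lambda,\ \inf_{j\ge0}\rho(\varphi_{j\tau}a)\Big\},\qquad \rho_\Lambda=\min_{p\in\Lambda}\rho(p).
$$
It is shown in §3 that $\rho_c$ is positive, finite and continuous. On the attractor it equals the constant $\rho_\Lambda$.

**Theorem.** *There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $U$ and $\tilde U$ be runs with $K$ digits and orders $M$ and $M'$, where $M<M'\le\infty$ and $M'$ is any function of $M$. Let $k>0$ be fixed.*

*(a) Let $a$ be typical, $\tau<\rho_c$ and $\varepsilon>0$. Put*
$$L=\min\{M\ln(\rho_c/\tau),\ K\ln10\}.$$
*As $L\to\infty$, both runs are exponentially close in $L$ to the exact solution up to time $(1-\varepsilon)L/\lambda$.*

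*(b) If $K\ge kM$, then*
$$
\frac{T_c}{M}\longrightarrow\frac1\lambda\ln\frac{\rho_c(a,\tau)}{\tau}\qquad(M\to\infty) \tag{5}
$$
*in Lebesgue measure on bounded subsets of $\{(a,\tau):a\in\mathcal B,\ \tau<\rho_c<10^k\tau\}$.*

*(c) If $K\ge kM$ and $\tilde U$ is the exact solution, then $T_c$ stays bounded as $M\to\infty$, for almost every $(a,\tau)$ with $\tau>\rho_c$.*

*(d) Let $\tilde U$ be the exact solution, and let the only nonzero $\eta_j$ be $\eta_0=(\Delta x_0,0,0)$. For almost every $a\in\mathcal B$ and every $\tau<\rho_c$, if $M\ge k\ln(1/\Delta x_0)$ with $k\ln(\rho_c/\tau)>1$, then $T_c/\ln(1/\Delta x_0)\to1/\lambda$ as $\Delta x_0\downarrow0$.*

The main statement is (b). The condition $\rho_c<10^k\tau$ there says only that round-off is smaller than truncation. Parts (a) and (d) make rigorous the explanation of the last two laws in (2), and (d) shows that the dependence on $K$ in (a) cannot be improved.

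Below, $C$ and $c$ denote positive constants that do not depend on $M$ or $K$.

## 3 Influence of complex singularities on the Taylor coefficients

Tabor and Weiss [10] found singular solutions of (1) in the form of logarithmic series, and Viswanath and Şahutoğlu [11] proved that these series converge. We need to know that a singularity on a circle of convergence has their leading term. The first step of the proof is a rescaling in the manner of Zalcman [16].

**Lemma 1.** *Let a solution $u$ of (1) be holomorphic for $|t-t_0|<\rho$, with a singular point $t_*$ on the boundary circle. Then $u$ continues holomorphically to a sector*
$$0<|t-t_*|<r_*,\qquad \Big|\arg\frac{t_*-t}{t_*-t_0}\Big|<\frac{3\pi}4,$$
*in which $(t-t_*)^2u(t)$ tends to one of the vectors $V_\pm=\frac2\sigma(0,\pm i,-1)$ as $t\to t_*$.*

*Proof. Step 1.* Let $N=\max(|x|,|y|^{1/2},|z|^{1/2})$. We claim that
$$
N(t)\le C/(\rho-|t-t_0|). \tag{6}
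$$
Suppose not. Take $\rho_n\uparrow\rho$, and let $t_n$ maximize $N(t)(\rho_n-|t-t_0|)$. With $N_n=N(t_n)$ and $d_n=\rho_n-|t_n-t_0|$, we have $N_nd_n\to\infty$, and hence $d_n\to0$.

Put $t=t_n+h_n(\zeta-1)$, where $h_n$ has modulus $d_n$ and points from $t_n$ towards $t_0$. By Montel's theorem, a subsequence of $(x/N_n,\,y/N_n^2,\,z/N_n^2)$ converges on $\operatorname{Re}\zeta>0$ to functions $(X,Y,Z)$ with
$$\max(|X|,|Y|^{1/2},|Z|^{1/2})\le1/\operatorname{Re}\zeta,$$
and with equality at $\zeta=1$. The $\zeta$-derivatives stay bounded while $N_nd_n\to\infty$, so the first two equations of (1) force $Y=0$ and $XZ=0$. Since
$$\frac{d}{dt}\Big(z-\frac{x^2}{2\sigma}\Big)=x^2+bz$$
and $d_n\to0$, the function $Z-X^2/2\sigma$ is constant. It vanishes as $\zeta\to+\infty$, so it is zero. Thus $X=Y=Z=0$, which contradicts the equality at $\zeta=1$.

*Step 2.* Put $t=t_*+h\zeta$, where $h\to0$ and $h$ points from $t_*$ towards $t_0$. By (6), the functions $(hx,h^2y,h^2z)$ are locally bounded on $\operatorname{Re}\zeta>0$. Any limit $(X,Y,Z)$ tends to zero as $\zeta\to+\infty$ and solves
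$$X'=\sigma Y,\qquad Y'=-XZ,\qquad Z'=XY.$$
The first integrals $Z-X^2/2\sigma$ and $Y^2+Z^2$ therefore vanish, and $X'=\pm iX^2/2$. So either $X=0$, or $X=\nu/(\zeta-\zeta_0)$ with $\nu=\pm2i$.

If the limit were holomorphic near $[0,1]$, continuous dependence would continue $u$ through $t_*$. Hence $X=\nu/\zeta$. In the variables $v=1/x$, $p=y/x^2$, $q=z/x^2$, we obtain at $t_1=t_*+h$, along a sequence $h\to0$,
$$
\nu v(t_1)/h\to1,\qquad (p,q)(t_1)\to(p_*,q_*)=\Big(-\frac1{\sigma\nu},\frac1{2\sigma}\Big). \tag{7}
$$

*Step 3.* With $v$ as independent variable, (1) becomes
$$
v\frac{dp}{dv}=2p+\frac{q+vp-Rv^2}{\sigma(p-v)},\qquad
v\frac{dq}{dv}=2q-\frac{p+bvq}{\sigma(p-v)},\qquad
\frac{dt}{dv}=-\frac1{\sigma(p-v)}.
$$
For $W=(p-p_*,q-q_*)$ this gives $v\,dW/dv=AW+O(|W|^2+|v|)$, where $A$ is triangular with eigenvalues $4$ and $2$. In a suitable norm, $d|W|/d\ln|v|\ge|W|-C|v|$ along rays while $W$ is small.

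Let $\varepsilon>0$ be small, take $h$ in (7) sufficiently small, and put $v_1=v(t_1)$. Continue $W$ first over a bounded range of $\ln v$, and then inwards along rays. We obtain a holomorphic function on
$$0<|v|<4|v_1|,\qquad |\arg(v/v_1)|<2\pi$$
(on the logarithmic covering), with $|W|\le\varepsilon$ and with $W\to0$ uniformly as $v\to0$. On this domain $dt/dv=\nu(1+O(\varepsilon))$. Therefore $t-t_\infty=\nu v(1+O(\varepsilon))$ for some $t_\infty=t_*+O(\varepsilon h)$, and $(t-t_\infty)/v\to\nu$ as $v\to0$.

The map $\ln v\mapsto\ln(t-t_\infty)$ has derivative $1+O(\varepsilon)$ on a convex domain, so it is univalent. It is also within $O(\varepsilon)$ of $\ln(\nu v)$. Hence $u$ is holomorphic for $0<|t-t_\infty|<2|h|$ and $|\arg((t-t_\infty)/h)|<3\pi/2$, and there
$$(t-t_\infty)^2u\to(0,\nu^2p_*,\nu^2q_*)\in\{V_+,V_-\}\qquad(t\to t_\infty).$$
If $t_\infty$ were off the segment $[t_1,t_*]$, then $u$ would continue along this segment through $t_*$. Also $t_\infty\notin[t_1,t_*)$, because $u$ is finite there. So $t_\infty=t_*$. ∎

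By Lemma 1, the circle carries finitely many singular points $t_0+w_l$, with vectors $V_l\in\{V_+,V_-\}$. The transfer theorem of singularity analysis [17, Ch. VI] then gives
$$
c_k(u(t_0))=k\sum_l w_l^{-k-2}V_l+o(k\rho^{-k}). \tag{8}
$$

**Lemma 2.** *The function $\rho:\mathbb R^3\to(0,\infty]$ is continuous, and $\rho_\Lambda<\infty$. Consequently $\rho_c$ is positive, finite and continuous.*

*Proof.* Lower semicontinuity follows from continuous dependence on initial data. The smallness of $v$ and $W$ at $t_1$, used in Step 3, is an open condition. So all nearby solutions blow up within distance $2|h|$ of $t_1$, and $\rho$ is upper semicontinuous.

Suppose that a nonstationary solution in $\Lambda$ is entire. It is bounded on $\mathbb R$. If $x$ were a polynomial, it would be constant and the solution would be stationary. So $x$ is transcendental. Call a function *small* if its Nevanlinna characteristic is $o(T(r,x))$ outside a set of $r$ of finite measure [18]. From (1),
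$$\sigma z=\sigma(R-1)-(\sigma+1)\dot x/x-\ddot x/x.$$
Since $z$ is entire, the lemma on the logarithmic derivative shows that $z$ is small. Hence $xy=\dot z-bz$ is small. It is not identically zero, since $y\equiv0$ would make $x$ an unbounded exponential. Every zero of $x$ is a zero of $xy$, so $\dot x/x$ is small too. Then $x^2=xy/(1+\dot x/(\sigma x))$ is small, which is absurd.

The last assertion follows because orbits in $\mathcal B$ approach $\Lambda$ locally uniformly. ∎

## 4 Avoidance of cancellation among the local errors

Fix a typical point $a$, and let $u(t)=\varphi_t(a)$. Let $w^s(t)\neq0$ be a solution of the variational equation that lies in $E^s$ for large $t$. Set
$$\ell(t)=e^{Dt}\,f(u(t))\times w^s(t).$$
This vector is nonzero, because $w^s(t)\to0$ while $f(u(t))\not\to0$. By Liouville's formula, its scalar product with any solution of the variational equation is constant. So it solves the adjoint equation $\dot\ell=-Df(u)^{T}\ell$, whose first two components are
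$$
\dot\ell_1=\sigma\ell_1-(R-z)\ell_2-y\ell_3,\qquad \dot\ell_2=-\sigma\ell_1+\ell_2-x\ell_3. \tag{9}
$$

**Lemma 3.** *For every $\varepsilon>0$ there is $C$ such that, for $0\le s\le t$,*
$$\|D\varphi_{t-s}(u(s))\|\le Ce^{\lambda(t-s)+\varepsilon t},\qquad |\ell(t)|\le Ce^{-(\lambda-\varepsilon)t}.$$
*For large $t$, the orbit crosses $\Sigma$ during $[t,(1+\varepsilon)t]$. None of the functions $\ell\cdot V_+$, $\ell\cdot V_-$, $\ell_1$ vanishes identically.*

*Proof.* Choose $n$ with $n^{-1}\int\ln\|D\varphi_n\|\,d\mu<\lambda+\varepsilon/2$. Submultiplicativity, averaged over the starting time, gives
$$\ln\|D\varphi_{t-s}(u(s))\|\le\frac1n\int_s^t\ln\|D\varphi_n(u(t'))\|\,dt'+O(1).$$
The first bound follows because $a$ is typical. By (L2), $\ln|w^s(t)|$ is, up to a constant, the integral of a continuous function along the orbit. It therefore equals $-(\lambda+D)t+o(t)$, which gives the second bound. The crossings follow from the time average of a bump function supported in a flow box through $\Sigma$.

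If $\ell\cdot V_\pm\equiv0$, then $\ell_2=\ell_3=0$ for real $t$, and (9) gives $\ell=0$. If $\ell_1\equiv0$, then $(\ell_2,\ell_3)\ne0$ is orthogonal to $(R-z,y)$ by (9), and to $(\dot y,\dot z)$ because $\ell\cdot f=0$. So $y^2+(z-R)^2$ is constant. Differentiating gives $y^2=bz(z-R)$. As $b\ne-1$, these two relations make $z$ constant. This is impossible for an orbit that accumulates on all of $\Lambda$. ∎

Now define
$$
F_M(t,h)=\ell(t+h)\cdot\sum_{k=M+1}^{M'}c_k(u(t))\,h^{k-M-1},\qquad
E_M(s,\tau)=\sum_{j\ge0}F_M(s+j\tau,\tau).
$$
Thus $\tau^{M+1}E_M(s,\tau)$ is the sum of the local differences between the schemes of orders $M$ and $M'$, started at $u(s)$, each weighted by its effect on the growing mode. Write $\rho_c(s,\tau)$ for $\rho_c(u(s),\tau)$.

**Proposition 4.** *As $M\to\infty$, $M^{-1}\ln|E_M(s,\tau)|\to-\ln\rho_c(s,\tau)$ in measure on compact subsets of $\{s>0,\ 0<\tau<\rho_c(s,\tau)\}$.*

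Cauchy's estimates and Lemma 3 give $|E_M|\le Cr^{-M}$ for every $r<\rho_c$. The difficulty is the lower bound. The orbit returns again and again near the worst singularity, so there need not be any fixed term that dominates the sum. The idea is to give $\tau$ a small positive imaginary part, which damps the late terms.

*Proof.* The functions $u$ and $\ell$ are holomorphic in a strip around the positive real axis. For $t$ in this strip, write $\rho(t)$ for the radius of convergence of $u$ at $t$. This function is finite and 1-Lipschitz. If $t+w$ is a singular point on the circle of convergence about $t$, then
$$
\rho(t')\le|t+w-t'|\quad\text{for $t'$ in the strip with $|t'-t|<\rho(t)$,} \tag{10}
$$
with equality at $t'=t$.

*Step 1: finite sums do not cancel.* Where $\rho(t)$ is differentiable, (10) gives $\nabla\rho=-w/|w|$. So for almost every complex $t$, the singular point is unique and $|\nabla\rho|=1$. In particular, the level sets of $\rho$ have zero area. At such a point $t$, for $|h|<\rho(t)$, formula (8) gives
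$$
F_M(t,h)=Mw^{-M-3}\Big[\ell(t+h)\cdot V\;\frac{1-(h/w)^{M'-M}}{1-h/w}+o(1)\Big].
$$
The fraction is bounded away from zero and infinity. By Lemma 3, $\ell\cdot V_\pm$ has isolated zeros.

For $i\ne j$, the map $(s,\tau)\mapsto(s+i\tau,s+j\tau)$ is a linear isomorphism of $\mathbb C^2$. Hence the numbers $\rho(s+j\tau)$ are almost everywhere distinct. For each fixed $J$, we conclude that
$$
\Big|\sum_{j\le J}F_M(s+j\tau,\tau)\Big|^{1/M}\longrightarrow\frac1{\min_{j\le J}\rho(s+j\tau)} \tag{11}
$$
for almost every complex $(s,\tau)$ such that all the points $s+j\tau$, $j\le J+1$, lie in the strip and $|\tau|$ is less than this minimum.

*Step 2: the grid finds the worst singularity.* By (L1) and Lemma 2, there are real times $t_m$ with $t_{m+1}\ge t_m+1$ and $\rho(t_m)\to\rho_\Lambda$. Let $t_m+w_m$ be a singular point on the corresponding circle. By reflection we may take $\operatorname{Im}w_m\le0$.

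For each $r<\rho_\Lambda$, the solution is holomorphic and bounded on a half-strip $\operatorname{Re}t\ge t_r-r$, $|\operatorname{Im}t|\le r$. Therefore $w_m\to-i\rho_\Lambda$. By Weyl's metric theorem [19, Ch. 1, §4], the sequence $t_m/\tau$ is uniformly distributed modulo 1 for almost every $\tau$. For such $\tau$, every real $s$ and every small $\kappa\ge0$, (10) gives
$$
\liminf_{j\to\infty}\rho(s-i\kappa+j\tau)\le\rho_\Lambda-\kappa. \tag{12}
$$

*Step 3: choice of parameters.* Suppose that the proposition fails. Then there are $\varepsilon>0$, a compact set, and a sequence of $M$ for which its subsets
$$B_M=\{|E_M|\le e^{-\varepsilon M}\rho_c^{-M}\}$$
have measure bounded away from zero. Pass to a subsequence along which their indicator functions converge weakly. The limit is bounded, nonnegative and not zero.

Apply to this limit the differentiation theorem for rectangles with sides parallel to the axes [20]. We obtain $\beta>0$ and a point $(s_0,\tau_0)$, with $\tau_0$ satisfying (12), such that each sufficiently small rectangle centred there is filled by $B_M$ to a proportion at least $2\beta$ for all large $M$.

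We shall use the two-constants theorem [21] in the following form. Let $G$ be holomorphic on an upper or lower half-disc of radius $2\varrho$ with real centre $x_0$, and continuous up to its diameter. Suppose that $|G|\le A_1$ on the half-disc, and that $|G|\le A_2\le A_1$ on a proportion $\beta$ of $[x_0-\varrho,x_0+\varrho]$. Then
$$
|G|\le A_1^{1-\theta}A_2^{\theta}\quad\text{on the disc of radius $\varrho/2$ about $x_0\pm i\varrho$,} \tag{13}
$$
where $\theta\in(0,1)$ depends only on $\beta$. Indeed, the Poisson kernel of the half-disc is bounded below in this range, and the statement is scale invariant.

Put $\rho_0=\rho_c(s_0,\tau_0)$. Choose the remaining parameters in the following order.

1. Take $\kappa>0$ so small that $10\kappa$ is less than $s_0$, less than $\rho_0-\tau_0$ and less than the half-width of the strip. Require also that $\rho_c\ge\rho_0e^{-\varepsilon/2}$ for $|s-s_0|,|\tau-\tau_0|\le\kappa$, that rectangles of this size are small enough in the above sense, and that
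$$(\rho_0-3\kappa)^{1-\theta}(\rho_0e^{\varepsilon/2})^\theta>\rho_0+2\kappa.$$

2. Put $s_1=s_0-i\kappa$ and $d=\inf_j\rho(s_1+j\tau_0)$. By (12) and the Lipschitz property,
$$d\le\rho_\Lambda-\kappa,\qquad |d-\rho_0|\le\kappa.$$

3. Take $0<\gamma<\kappa/4$ with
$$(d-3\gamma)^{1-\theta}(d+\kappa/2)^\theta>d+\gamma,$$
and put $r=\rho_\Lambda-\gamma/20$.

4. Take $j_0$ with $\rho(s_1+j_0\tau_0)\le d+\gamma/20$. Finally take $J\ge40(j_0+1)$ so large that $\operatorname{Re}(s+j\tau)>t_r+1$ whenever $j>J$, $|s-s_0|\le2\kappa$ and $|\tau-\tau_0|\le2\gamma/J$.

For $\operatorname{Re}t\ge t_r$, $|\operatorname{Im}t|\le3\kappa$ and $|h-\tau_0|\le\kappa$, Cauchy's estimates and Lemma 3 give
$$
|F_M(t,h)|\le Ce^{-\lambda\operatorname{Re}t/2}\,(r-|\operatorname{Im}t|)^{-M}. \tag{14}
$$
Here the bound on $\ell$ is extended off the real axis by the adjoint equation, whose coefficients are bounded.

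*Step 4: continuation in $s$.* Let $\mathcal A_M$ be the set of real $\tau$ with $|\tau-\tau_0|\le\gamma/J$ for which $(s,\tau)\in B_M$ on at least a proportion $\beta$ of $[s_0-\kappa,s_0+\kappa]$. For large $M$, the set $\mathcal A_M$ fills at least a proportion $\beta$ of its interval.

Let $\tau\in\mathcal A_M$ and $|s-s_0|\le2\kappa$. For $j\le J$ we have $\rho(s+j\tau)\ge\rho_0-2\kappa-\gamma$. Together with (14), this gives $|E_M|\le C(\rho_0-3\kappa)^{-M}$. On $B_M$ we have $|E_M|\le(\rho_0e^{\varepsilon/2})^{-M}$. By (13) and the choice of $\kappa$,
$$
|E_M(s,\tau)|\le C(d+\kappa)^{-M}\qquad\text{for }\tau\in\mathcal A_M,\quad |s-s_1|\le\gamma/20. \tag{15}
$$

*Step 5: a one-sided version of the late terms.* Let $\chi$ be a smooth function on $\mathbb R$, equal to $0$ for $t\le t_r$ and to $1$ for $t\ge t_r+1$. Put $H(t)=\chi(t)e^{\lambda t/4}F_M(t,h)$.

By (14) and Cauchy's estimate on discs of radius $1/M$, the $L^2$ norms of $H$ and $H'$ are $O(Mr^{-M})$. So the Fourier transform of $H$ has $L^1$ norm $O(Mr^{-M})$. Splitting it into positive and negative frequencies gives $H=H^++H^-$. Each $H^\pm$ is holomorphic for $\pm\operatorname{Im}t>0$, continuous up to the real axis, and bounded by $CMr^{-M}$.

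For $\operatorname{Re}t>t_r+1$, define
$$
F_M^+(t,h)=\begin{cases}e^{-\lambda t/4}H^+(t),&\operatorname{Im}t\ge0,\\ F_M(t,h)-e^{-\lambda t/4}H^-(t),&-3\kappa<\operatorname{Im}t\le0.\end{cases}
$$
The two expressions agree on the real axis. So $F_M^+$ is holomorphic in $t$, and by construction also in $h$. It satisfies
$$
|F_M^+|\le CMe^{-\lambda\operatorname{Re}t/4}\big(r+\min(0,\operatorname{Im}t)\big)^{-M}, \tag{16}
$$
$$
|F_M^+-F_M|\le CMe^{-\lambda\operatorname{Re}t/4}\,r^{-M}\qquad(\operatorname{Im}t\le0). \tag{17}
$$

*Step 6: continuation in $\tau$.* Fix $s$ with $|s-s_1|\le\gamma/20$. The function
$$
G_M(\tau)=\sum_{j\le J}F_M(s+j\tau,\tau)+\sum_{j>J}F_M^+(s+j\tau,\tau)
$$
is holomorphic on the upper half-disc $|\tau-\tau_0|<2\gamma/J$, and continuous up to its diameter.

For $j\le J$ we have $\rho(s+j\tau)\ge d-\gamma/20-2\gamma$. For $j>J$, the base in (16) is at least $r-\kappa-\gamma/20\ge d-\gamma/10$. So $|G_M|\le CM(d-3\gamma)^{-M}$ on the half-disc. On $\mathcal A_M$, (15), (17) and $r\ge d+\kappa/2$ give $|G_M|\le CM(d+\kappa/2)^{-M}$. By (13) and the choice of $\gamma$,
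$$|G_M(\tau)|\le CM(d+\gamma)^{-M}\qquad\text{for }|\tau-\tau_0-i\gamma/J|\le\gamma/(2J).$$

On this disc, $j\operatorname{Im}\tau\ge\gamma/2$ for every $j>J$. So the base in (16) improves to $d+2\gamma/5$. Subtracting the late terms, we find
$$\Big|\sum_{j\le J}F_M(s+j\tau,\tau)\Big|\le CM(d+2\gamma/5)^{-M}$$
on an open set of $(s,\tau)\in\mathbb C^2$. On the same set, $j_0\le J/40$ gives $\rho(s+j_0\tau)\le d+3\gamma/20$. This contradicts (11). ∎

## 5 On the growth of the error up to decoupling

Proposition 4 concerns the linearized error. To reach a fixed tolerance $\delta$, we also need an estimate that holds for finite separations and through passages near the origin.

**Lemma 5.** *There are $\delta_1,c,C>0$ such that, if $p,q\in\Sigma$ are close enough to $\Lambda$ and $|\varphi_tp-\varphi_tq|\le\delta_1$ for $0\le t\le T$, then $|\xi(p)-\xi(q)|\le Ce^{-cT}$.*

*Proof.* We may assume $T>2$. For small $\delta_1$, transversality pairs the crossings of $\Sigma$ by the two orbits. Paired crossings differ by $O(\delta_1)$ in time and in position.

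Let $p_0,\dots,p_n$ be the crossings of the first orbit up to time $T-1$, and let $q_0,\dots,q_n$ be their partners. They cut $[0,T-1]$ into intervals of lengths $\Theta_0,\dots,\Theta_n$. The return times of both $p_i$ and $q_i$ are at least $\Theta_i-2$. By (4), the interval $I_i$ between $\xi(p_i)$ and $\xi(q_i)$ lies within distance $Ce^{-c\Theta_i}$ of $0$.

For $i<n$, the points $Pp_i$ and $Pq_i$ are close. By (L3), $p_i$ and $q_i$ then lie in the same half of $\Sigma$, and $g$ maps $I_i$ monotonically onto $I_{i+1}$. The first two bounds in (4) give
$$|I_n|\ge C^{-1}e^{cn}|I_0|,\qquad |I_n|\ge C^{-n}e^{c(\Theta_0+\dots+\Theta_{n-1})}|I_0|.$$
A geometric mean, with small weight on the second inequality, removes the factor $C^{-n}$. Since also $|I_n|\le Ce^{-c\Theta_n}$, the lemma follows. ∎

Let $a$ be typical and $\tau<\rho_c$. From now on, write $t_j=j\tau$ and $u_j=u(t_j)$, and let $\mathcal R_M(p)=\sum_{k>M}c_k(p)\tau^k$. To the run (3) attach the number
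$$
S=\ell(0)\cdot\eta_0+\sum_{j\ge0}\ell(t_{j+1})\cdot\big(\eta_{j+1}-\mathcal R_M(u_j)\big).
$$
Define $\tilde S$ for $\tilde U$ in the same way, with $\mathcal R_\infty=0$.

**Proposition 6.** *Part (a) of the Theorem holds. If moreover $|S-\tilde S|\ge e^{-L-o(L)}$ along a sequence with $L\to\infty$, then $T_c/L\to1/\lambda$ along that sequence.*

*Proof.* Fix a small $\varepsilon>0$. Choose $r<\rho_c$ with $\ln(r/\tau)\ge(1-\varepsilon)\ln(\rho_c/\tau)$. On the compact set $\Lambda\cup\{u_j\}$ we have $\rho>r$. Hence, on a fixed neighbourhood of this set, $\mathcal R_M$ and its derivative are $O(e^{-(1-\varepsilon)L})$. While $\Delta_j=U_j-u_j$ is small, it satisfies
$$
\Delta_{j+1}=D\varphi_\tau(u_j)\Delta_j+\eta_{j+1}-\mathcal R_M(u_j)+O\big(|\Delta_j|^2+e^{-(1-\varepsilon)L}|\Delta_j|\big). \tag{18}
$$
The same estimates apply to $\tilde U$. For $s\le t\le L/\lambda$, Lemma 3 gives
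$$\|D\varphi_{t-s}(u(s))\|\le Ce^{\lambda(t-s)+\varepsilon L},\qquad |\ell(t)|\le Ce^{-\lambda t+\varepsilon L}.$$

Put $B=e^{-(1-3\varepsilon)L}$. We claim that, for large $L$,
$$
|\Delta_n|\le Be^{\lambda t_n}\qquad\text{whenever }\lambda t_n\le(1-5\varepsilon)L. \tag{19}
$$
If this holds for all smaller indices, then summing (18) gives
$$|\Delta_n|\le Ce^{\lambda t_n+\varepsilon L}\big(e^{-(1-\varepsilon)L}+B^2e^{\lambda t_n}\big)\le Ce^{-\varepsilon L}Be^{\lambda t_n}.$$
This proves (19) by induction. The bound in (19) is at most $e^{-2\varepsilon L}$, so (a) follows, and $\liminf T_c/L\ge1/\lambda$.

For the upper bound, put $m=10/\alpha\ge10$. By Lemma 3, we can choose $n$ with
$$(1-2m\varepsilon)L\le\lambda t_n\le(1-m\varepsilon)L$$
such that $u$ crosses $\Sigma$ during $[t_n,t_{n+1}]$. Take the scalar product of (18) with $\ell(t_{j+1})$ and sum over $j<n$. Using (19) for the nonlinear terms and Lemma 3 for the tail of $S$, we get
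$$\ell(t_n)\cdot\Delta_n=S+O\big(e^{\varepsilon L}B^2e^{\lambda t_n}\big)+O\big(e^{-\lambda t_n/2-(1-\varepsilon)L}\big)=S+O\big(e^{-(1+3\varepsilon)L}\big).$$
Put $\Gamma=e^{\lambda t_n-L}\le e^{-m\varepsilon L}$. Since $|S-\tilde S|\ge e^{-(1+\varepsilon)L}$ for large $L$,
$$
\frac{|\ell(t_n)\cdot(U_n-\tilde U_n)|}{|\ell(t_n)|}\ge c\,\Gamma e^{-2\varepsilon L},\qquad |U_n-u_n|,\ |\tilde U_n-u_n|\le\Gamma e^{3\varepsilon L}. \tag{20}
$$

For $p$ near $u_n$, let $\Xi(p)$ be the value of $\xi$ where the orbit of $p$ makes the chosen crossing. This function is $C^{1+\alpha}$, uniformly in $n$, and its gradient has length bounded below. At $u_n$ the gradient is orthogonal to $f$ and $E^s$, so it is parallel to $\ell(t_n)$. The Taylor remainder at $U_n$ and $\tilde U_n$ is at most
$$C(\Gamma e^{3\varepsilon L})^{1+\alpha}\le C\,\Gamma e^{-4\varepsilon L}.$$
Thus (20) gives
$$|\Xi(U_n)-\Xi(\tilde U_n)|\ge c\,\Gamma e^{-2\varepsilon L}\ge c\,e^{-(2m+2)\varepsilon L}.$$

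The exact orbits of $U_n$ and $\tilde U_n$ cross $\Sigma$ at times whose difference tends to zero. By Lemma 5, they are more than $\delta_1/2$ apart at some time at most $C_1\varepsilon L$, where $C_1$ does not depend on $\varepsilon$. Since $\tau<\rho_\Lambda$, Gronwall's inequality shows that they are more than $2\delta_0$ apart at the preceding grid time, for a constant $\delta_0>0$ depending only on (1).

These two orbits remain near $\Lambda$. So during this time the two runs follow them with error $O(e^{-(1-\varepsilon)L+C_2\varepsilon L})$, where $C_2$ does not depend on $\varepsilon$. For small $\varepsilon$ this error tends to zero. Hence $T_c\le L/\lambda+C_1\varepsilon L$ for large $L$, and $\varepsilon$ was arbitrary. ∎

*Proof of (b).* For each initial point $a$, normalize $|\ell(0)|=1$, and let $\mathcal E_M(a,\tau)=|E_M(0,\tau)|$. Then $\mathcal E_M(\varphi_sa,\tau)=|E_M(s,\tau)|/|\ell(s)|$.

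Fix $\varepsilon>0$ and a compact subset of the open set in (b). Let $\mathcal Z_M$ be the part of it where $|M^{-1}\ln\mathcal E_M+\ln\rho_c|>\varepsilon$. By Proposition 4, for every typical $a$, the measure of
$$\{(s,\tau):\ 0\le s\le1,\ (\varphi_sa,\tau)\in\mathcal Z_M\}$$
tends to zero. Integrate over $a$, using dominated convergence and $\det D\varphi_s=e^{-Ds}$. It follows that the volume of $\mathcal Z_M$ tends to zero.

So every sequence of orders has a subsequence along which $\mathcal E_M^{1/M}\to1/\rho_c$ almost everywhere. In the set under consideration, $L=M\ln(\rho_c/\tau)$ and $10^{-K}$ is exponentially smaller than $e^{-L}$. Along the subsequence, therefore,
$$|S-\tilde S|=\tau^{M+1}\mathcal E_M+O(10^{-K})=e^{-L+o(L)}.$$
By Proposition 6, (5) holds almost everywhere along the subsequence. This proves convergence in measure. ∎

*Proof of (c).* By Fubini's theorem, it suffices to treat almost every $(s,\tau)$ along a typical orbit, with initial point $u(s)$. By (12), there is a first $j$ with $\rho(s+j\tau)<\tau$. For almost every $(s,\tau)$, the earlier radii are strictly greater than $\tau$. Hence $U_j$ is exponentially close in $M$ to $p=u(s+j\tau)$.

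We may also assume that $\rho(t)$, restricted to real $t$, is differentiable at $s+j\tau$. Then (10) determines $\operatorname{Re}w$. Real solutions have no real singularities, so the circle carries exactly one conjugate pair $w,\bar w$.

Near $p$, the derivative of the Taylor polynomial is $O((\tau/r)^M)$ for every $r<\rho(p)$. Taking $r$ close to $\rho(p)$ and using (8), we obtain
$$U_{j+1}=2\operatorname{Re}\Big[\frac{M(\tau/w)^M}{w^2(1-w/\tau)}\,V\Big]+o\big(M|\tau/w|^M\big).$$
Since $|\operatorname{Re}(\zeta V_\pm)|=2|\zeta|/\sigma$ for every complex $\zeta$, we have $|U_{j+1}|\to\infty$. So $T_c\le(j+1)\tau$ for large $M$. ∎

*Proof of (d).* By Lemma 3, $\ell_1$ has isolated zeros along each typical orbit. Hence $\ell_1(0)\ne0$ for almost every $a$. Take $10^{-K}=\Delta x_0$. Then $L=\ln(1/\Delta x_0)$ and $S-\tilde S=\ell_1(0)\Delta x_0+o(\Delta x_0)$, so Proposition 6 applies. ∎

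## 6 Discussions

The fitted law $T_c\approx3M$ has been replaced by the limit (5), with matching upper and lower bounds. It follows that the order needed to reach time $T$ is asymptotically
$$M=\frac{\lambda T}{\ln(\rho_c/\tau)},$$
and that any multiple greater than one of $\lambda T/\ln10$ digits suffices. The coefficient in (5) involves a *minimum* of the radius of convergence. The reason is that the orbit comes near the worst part of the attractor in a time that is negligible compared with $M$. The error made there outweighs those made elsewhere.

The limit (5) does not depend on $M'$. So the decoupling time observed between two runs equals, to leading order, the time at which the first run leaves the exact solution. By (a), both runs are exponentially accurate up to any fixed fraction, less than one, of that time. This answers the doubt raised in [3] about similar schemes, in the limit of large order and outside a set of data whose measure tends to zero.

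Published numerical values, which play no part in the proofs, are consistent with the Theorem. With $\lambda\approx0.9056$ [22], the slope per digit is $\ln10/\lambda\approx2.54$, against $2.51$ in [3] and $2.55$ in [6]. At $\tau=0.01$, the fitted slopes $3$ and $2.98$ per order correspond by (5) to $\rho_c\approx0.15$. The singularities computed in [11] for short periodic orbits lie roughly $0.16$ to $0.17$ from the real axis. Each such distance is an upper bound for $\rho_\Lambda$. Foias *et al* [23] proved $\rho_\Lambda\ge0.037$, so the step $\tau=0.01$ satisfies $\tau<\rho_c$ for all initial points near the attractor.

The law also determines the best fixed step. Suppose that $\rho_c=\rho_\Lambda$ and that a step costs a multiple of $M^2$ operations. The work needed to reach a given time is then proportional to $1/(\tau\ln^2(\rho_\Lambda/\tau))$, which is least at $\tau=\rho_\Lambda/e^2$. This is the local rule of Jorba and Zou [9], with the local radius replaced by its minimum over the attractor.

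Finally, the Theorem has limits. It is asymptotic, and it does not certify a particular decimal initial point or a particular time-step. The tolerance $\delta$ must be below a constant that we have not computed. Parts (a) and (b) imply that $\liminf T_c/M$ equals the right side of (5) almost everywhere, but we have not proved that the full sequence converges almost everywhere. Variable time-steps, as used in [6], are not covered, since the proof of Proposition 4 uses the uniform grid.
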